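\documentclass[10pt,conference]{IEEEtran}

\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eqdef}{\triangleq}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\title{On the Capacity Loss of White Gaussian Inputs on
  Additive-Noise Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The worst-case loss incurred by a white Gaussian input on a
  power-limited additive-noise channel is determined. The noise may
  have any distribution and any memory. Zamir and Erez proved that the
  loss is at most half a bit per real dimension, and that colored
  Gaussian noise can cause a loss of $(\log_2 e)/(2e)\approx 0.265$
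  bits. It is shown that the smaller number is the correct one: no
  noise causes a larger loss. Moreover, as the dimension grows, no
  other input has a smaller worst-case loss per dimension.

  For noise that consists of white Gaussian noise plus arbitrary
  independent interference, the worst-case loss per dimension is found
  at every signal-to-noise ratio. Corresponding bounds are given for
  multiple-antenna and multiple-access channels.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We consider a transmitter that knows its power budget but not the
statistics of the disturbance at the receiver. The disturbance may be
impulsive, it may be confined to certain frequencies, or it may be the
coded signal of another user. The usual choice in this situation is a
white Gaussian codebook, and we ask how far from capacity this choice
can be.

Over a block of $n$ real dimensions the channel output is
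\begin{equation}
  \label{eq:channel}
  Y = X + Z,
\end{equation}
where the input $X$ and the noise $Z$ are independent random vectors
in $\Reals^n$. The law of $Z$ is arbitrary. Its components may be
dependent, and it need have neither a density nor finite moments. We
write $I_Z(X)\eqdef I(X;X+Z)$ and denote the capacity under the
average-power constraint $P$ by
\begin{equation}
  \label{eq:capacity}
  \Cc_Z(P) \eqdef \sup_{\E\|X\|^2\le nP} I_Z(X).
\end{equation}
Throughout, $G$ and $G'$ are standard Gaussian vectors that are
independent of each other and of everything else, and
$G_Q\eqdef\sqrt{Q}\,G$ is the white Gaussian input of power $Q$. Its
\emph{loss} is $\Cc_Z(P)-I_Z(G_P)$. Logarithms are natural unless a
base is shown.

If successive noise blocks are independent and identically distributed
(IID), then $\Cc_Z(P)$ is the operational capacity per block and
$I_Z(G_P)$ is achieved by Gaussian codebooks. For a general noise
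process our bounds hold for every $n$, and hence also for the
information rates.

The question was studied by Zamir and Erez \cite{ZE04}. They showed
that
\begin{equation}
  \label{eq:ZE}
  I_Z(X) \le I_Z(G_P) + I(X;X+G_P),
\end{equation}
so that the loss is at most $\frac12\log 2$ nats, or half a bit, per
dimension. They also showed that if the noise is Gaussian, then the
worst loss, which is the largest possible gain of water-filling, is
$\frac{1}{2e}$ nats, or $0.265$ bits. Philosof and Zamir \cite{PZ07}
extended both statements to multiple-antenna channels, again with a
gap between arbitrary and Gaussian noise. This leaves open whether an
input that is tailored to non-Gaussian noise can gain more than
water-filling does.

To our knowledge neither of the two constants has been improved since.
The other bounds that we know of either depend on the noise law or
restrict it. Ihara \cite{Ihara78} bounds the loss by the relative
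entropy between the noise and its Gaussian counterpart. For scalar
symmetric log-concave noise this is at most $0.254$ bits
\cite{MNT21}, but in general it is unbounded. Gavalakis, Kontoyiannis,
and Madiman \cite{GKM24} give a multiplicative counterpart of
\eqref{eq:ZE} that depends on the signal-to-noise ratio (SNR).
Polyanskiy and Wu \cite{PW16} compare output entropies in terms of
Wasserstein distance, under regularity conditions on the densities.

In this work we close the gap by proving that
\begin{equation}
  \label{eq:main}
  \Cc_Z(P) - I_Z(G_P) \le \frac{n}{2e}
\end{equation}
for every $n$, every $P$, and every noise of finite capacity. To
express in which sense this is best possible, let
\begin{align}
  \Delta_n(P,Q) &\eqdef \sup_Z \big\{\Cc_Z(P)-I_Z(G_Q)\big\},
  \label{eq:Delta}\\
  \Delta_n^*(P,Q) &\eqdef \inf_{X'}\sup_Z
  \big\{\Cc_Z(P)-I_Z(X')\big\},
  \label{eq:Deltastar}
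\end{align}
where the suprema are over all noise laws with $\Cc_Z(P)<\infty$ and
the infimum is over all inputs with $\E\|X'\|^2\le nQ$. The first
quantity is the worst-case loss of the Gaussian input, and the second
is that of the most robust input. We find that for $Q=P$ both lie
within $\frac{e}{4n}$ of $\frac{n}{2e}$.

Our upper bounds rest on the duality bound \cite{LM03}: for a channel
law $\mathcal{W}(\cdot|\cdot)$ and any output law $R(\cdot)$,
\begin{equation}
  \label{eq:duality}
  I(X;Y) \le \E\Big[D\big(\mathcal{W}(\cdot|X)\big\|R(\cdot)\big)\Big],
\end{equation}
with equality if $R(\cdot)$ is the law of $Y$. This bound is also used
by Lapidoth, Moser, and Wigger \cite{LMW08}. For the optical
intensity channel they insert into \eqref{eq:duality} a family of
output laws with free parameters, bound the resulting expectation
without knowing the optimal input, and then tune the parameters so
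that the bound becomes tight in the limit.

Here the channel law is unknown too, so $R(\cdot)$ cannot be written
down explicitly. We therefore connect $G_Q$ to an arbitrary input $X$
by a path of inputs, and we apply \eqref{eq:duality} at each point of
the path, with $R(\cdot)$ the output law at that point. The free
parameters are now two functions that describe the path. The
expectation over the unknown input is handled by a correlation
inequality, whose proof uses the duplication of variables due to
Ginibre \cite{Ginibre70}. Interpolating toward a Gaussian is a
classical device \cite{Stam59,Blachman65,GSV05}. What makes the bound
sharp is the combination of the correlation inequality with the
particular path.

The lower bounds use the two-level Gaussian noise that is extremal for
water-filling \cite{ZE04}.

Section~\ref{sec:results} contains the results, and
Section~\ref{sec:derivation} contains their proofs.

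\section{Results}
\label{sec:results}

We first state the correlation inequality. It says that two
independent vectors become negatively correlated once their sum is
observed in white Gaussian noise.

\begin{lemma}
  \label{lem:cov}
  Let $V$ and $W$ be independent bounded random vectors in $\Reals^n$,
  let $b>0$, and let $Y=V+W+\sqrt{b}\,G$. Then, for every
  $y\in\Reals^n$,
  \begin{equation}
    \label{eq:cov}
    \tr\Cov(V,W\,|\,Y=y) \le 0.
  \end{equation}
\end{lemma}

The results fall into three cases. In the first nothing is assumed
about the noise. In the second the noise contains a white Gaussian
component of known variance. In the third the input passes through a
linear map, and it may come from several users. In each case we give
an upper bound that holds in every dimension and then show that it is
tight.

\subsection{Bounds on the Loss with Arbitrary Noise}

Define the concave function
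\begin{equation}
  \label{eq:g}
  g(u) \eqdef
  \begin{cases}
    \dfrac{u}{2e}, & 0\le u\le e,\\[2mm]
    \dfrac12\log u, & u\ge e.
  \end{cases}
\end{equation}

\begin{theorem}
  \label{thm:upper}
  For every noise $Z$ in $\Reals^n$ and all $P,Q>0$,
  \begin{equation}
    \label{eq:upper}
    \Cc_Z(P) \le I_Z(G_Q) + n\,g\!\left(\frac{P}{Q}\right).
  \end{equation}
  In particular, \eqref{eq:main} holds.
\end{theorem}

\begin{theorem}
  \label{thm:tight}
  Let $u=P/Q$. If $u\ge e$, then
  \begin{equation}
    \Delta_n^*(P,Q)=\Delta_n(P,Q)=n\,g(u).
  \end{equation}
  If $u<e$, then
  \begin{equation}
    n\,g(u)-\frac{e}{4nu} \le \Delta_n^*(P,Q) \le \Delta_n(P,Q)
    \le n\,g(u).
  \end{equation}
  In particular,
  \begin{equation}
    \lim_{n\to\infty}\frac{\Delta_n^*(P,P)}{n}
    =\lim_{n\to\infty}\frac{\Delta_n(P,P)}{n}=\frac{1}{2e}.
  \end{equation}
\end{theorem}

Small dimensions already come close to the limit. For $n=3$ and $Q=P$
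the proof gives a loss of $\frac12\log3\approx0.549$ nats, while the
upper bound is $\frac{3}{2e}\approx0.552$ nats.

The noise that approaches the bound treats different dimensions
differently. For scalar IID noise, Theorem~\ref{thm:upper} with $n=1$
lowers the half-bit bound to $0.265$ bits as well, but we do not claim
that this value is the best possible within that smaller class.

\subsection{Bounds on the Loss with Gaussian Noise and Arbitrary
  Interference}

Now let
\begin{equation}
  \label{eq:floor}
  Z = V + \sigma G',
\end{equation}
where $\sigma>0$ and the interference $V$ is arbitrary. For $\rho>0$
let $\theta(\rho)$ be the solution in $(0,1)$ of
\begin{equation}
  \label{eq:theta}
  (1-\theta)e^{\theta} = \frac{1}{1+\rho}.
\end{equation}
It exists and is unique because the left-hand side decreases strictly
from $1$ to $0$ on $[0,1]$. Define
\begin{equation}
  \label{eq:ell}
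  \ell(\rho) \eqdef \frac{\rho\,e^{-\theta(\rho)}}{2(1+\rho)}.
\end{equation}

\begin{theorem}
  \label{thm:floor}
  Let $Z$ be as in \eqref{eq:floor}, let $Q>0$, and let
  $\theta=\theta(Q/\sigma^2)$. Then every input $X$ satisfies
  \begin{equation}
    \label{eq:master}
    I_Z(X) \le I_Z(G_Q) +
    \frac{e^{-\theta}}{2(\sigma^2+Q)}\,\E\|X\|^2.
  \end{equation}
  In particular,
  \begin{equation}
    \Cc_Z(P) - I_Z(G_P) \le n\,\ell\!\left(\frac{P}{\sigma^2}\right).
  \end{equation}
\end{theorem}

Let $\Delta_{n,\sigma}(P)$ and $\Delta^*_{n,\sigma}(P)$ be defined by
\eqref{eq:Delta} and \eqref{eq:Deltastar} with $Q=P$ and with the
suprema restricted to noise of the form \eqref{eq:floor}.

\begin{theorem}
  \label{thm:floortight}
  For all $P,\sigma>0$,
  \begin{equation}
    \label{eq:floorlimit}
    \lim_{n\to\infty}\frac{\Delta^*_{n,\sigma}(P)}{n}
    =\lim_{n\to\infty}\frac{\Delta_{n,\sigma}(P)}{n}
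    =\ell\!\left(\frac{P}{\sigma^2}\right).
  \end{equation}
  At high and at low SNR,
  \begin{equation}
    \label{eq:ellasymp}
    \lim_{\rho\uparrow\infty}\ell(\rho)=\frac{1}{2e},
    \qquad
    \lim_{\rho\downarrow0}\frac{\ell(\rho)}{\rho}=\frac12.
  \end{equation}
\end{theorem}

For noise of the form \eqref{eq:floor}, the argument behind
\eqref{eq:ZE} yields the bound
$\frac12\log\big(1+\frac{\rho}{1+\rho}\big)$ per dimension, where
$\rho=P/\sigma^2$. Table~\ref{tab:loss} compares it with the exact
value.

\begin{table}[tb]
  \centering
  \caption{Worst-case loss in bits per dimension}
  \label{tab:loss}
  \begin{tabular}{l|ccccc}
    \hline
    $P/\sigma^2$ [dB] & $-10$ & $0$ & $10$ & $20$ & $\infty$\\
    \hline
    argument of \cite{ZE04} & 0.063 & 0.292 & 0.466 & 0.496 & 0.500\\
    exact value \eqref{eq:floorlimit}
      & 0.045 & 0.167 & 0.250 & 0.264 & 0.265\\
    \hline
  \end{tabular}
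\end{table}

\subsection{Bounds on the Loss with Several Antennas or Several Users}

Consider the channel
\begin{equation}
  \label{eq:mimo}
  Y = HX+Z,
\end{equation}
where $X\in\Reals^n$, where the matrix $H$ may be random and is known
to the receiver, and where the pair $(H,Z)$ has an arbitrary law and
is independent of $X$.

\begin{theorem}
  \label{thm:mimo}
  Let $1\le r\le n$, and let $H$ have rank at most $r$ almost surely.
  If $\E\|X\|^2\le nP$, then
  \begin{multline}
    \label{eq:mimobound}
    I(X;HX+Z\,|\,H) \le I(G_P;HG_P+Z\,|\,H)\\
    +\begin{cases}
      \dfrac r2\log\dfrac nr, & r\le n/e,\\[2mm]
      \dfrac{n}{2e}, & r> n/e.
    \end{cases}
  \end{multline}
  Over all such channels, the last term is the best possible if
  $r\le n/e$, and it is within $\frac{e}{4n}$ of the best possible
  otherwise.
\end{theorem}

The corresponding term in \cite{PZ07} is
$\frac r2\log\big(1+\frac nr\big)$.

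Finally, consider a memoryless multiple-access channel with output
$\sum_{j} H_jX_j+Z$. User~$j$ sends $X_j\in\Reals^{n_j}$ under the
average-power constraint $n_jP_j$, the matrices $H_j$ are fixed, and
the noise vectors of successive channel uses are IID with an arbitrary
law. Let $\tilde X_j$ be independent white Gaussian inputs of power
$P_j$ per dimension. Gaussian codebooks achieve the region
$\mathcal{G}$ of nonnegative rate tuples that satisfy, for every set
$\mathcal{A}$ of users,
\begin{equation}
  \sum_{j\in\mathcal{A}}R_j \le f(\mathcal{A}) \eqdef
  I\Big(\tilde X_{\mathcal{A}};
  \sum_{j\in\mathcal{A}}H_j\tilde X_j+Z\Big).
\end{equation}

\begin{theorem}
  \label{thm:mac}
  If the rates $R_j$ are achievable, then the rates
  $\max\{R_j-\frac{n_j}{2e},0\}$ lie in $\mathcal{G}$.
\end{theorem}

The constant $\frac{1}{2e}$ cannot be reduced, because by
Theorem~\ref{thm:tight} it cannot be reduced for a single user.

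\section{Derivation}
\label{sec:derivation}

We begin with the lower bounds. We then prove Lemma~\ref{lem:cov} and
Theorem~\ref{thm:floor}, from which all other upper bounds follow.

\subsection{The Lower Bounds}
\label{sec:lower}

Fix an input $X'$ with $\E\|X'\|^2\le nQ$, an integer $1\le k\le n$,
and numbers $s>0$ and $0<\epsilon<1/s$. The $k$ components of $X'$
with the smallest second moments have total power at most $kQ$. Let
$Z$ have independent centered Gaussian components, of variance $s$ in
these $k$ positions and of variance $1/\epsilon$ elsewhere. The usual
bound for parallel Gaussian channels \cite[Ch.~9]{CT06} gives
\begin{equation}
  I_Z(X') \le \frac k2\log\left(1+\frac Qs\right)+\frac{nQ\epsilon}{2}.
\end{equation}
A Gaussian input that spends all its power on the $k$ quiet positions
shows that
\begin{equation}
  \Cc_Z(P) \ge \frac k2\log\left(1+\frac{nP}{ks}\right).
\end{equation}
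Letting $\epsilon\downarrow0$, we find that the worst-case loss of
$X'$ is at least
\begin{equation}
  \label{eq:lower}
  \frac k2\log\frac{s+nP/k}{s+Q}.
\end{equation}

For Theorem~\ref{thm:tight} let $s\downarrow0$, which turns
\eqref{eq:lower} into $\phi(k)\eqdef\frac k2\log\frac{nu}{k}$. If
$u\ge e$, we choose $k=n$ and obtain $ng(u)$. If $u<e$, put
$k^*=nu/e<n$. Then $\phi(k^*)=ng(u)$, $\phi'(k^*)=0$, and
$\phi''\ge-\frac{1}{2k^*}$ on $[k^*,\infty)$. By Taylor's theorem,
\begin{equation}
  \label{eq:round}
  \phi(\lceil k^*\rceil) \ge ng(u)-\frac{1}{4k^*}
  = ng(u)-\frac{e}{4nu}.
\end{equation}
Together with Theorem~\ref{thm:upper} this proves
Theorem~\ref{thm:tight}.

For Theorem~\ref{thm:floortight} take $s=\sigma^2$ and $Q=P$, so that
the noise has the form \eqref{eq:floor}. Let
$\theta=\theta(P/\sigma^2)$ and
$\lambda=\theta e^{\theta}(\sigma^2+P)$. By \eqref{eq:theta} we have
$\sigma^2+\lambda=(\sigma^2+P)e^{\theta}$, and hence $\lambda>P$. With
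$k=\lceil nP/\lambda\rceil$, the expression \eqref{eq:lower} divided
by $n$ tends to
\begin{equation}
  \frac{P}{2\lambda}\log\frac{\sigma^2+\lambda}{\sigma^2+P}
  =\frac{P\theta}{2\lambda}=\ell\!\left(\frac{P}{\sigma^2}\right).
\end{equation}
Together with Theorem~\ref{thm:floor} this proves
\eqref{eq:floorlimit}. The limits \eqref{eq:ellasymp} hold because
$\theta(\rho)$ tends to $1$ as $\rho\uparrow\infty$ and to $0$ as
$\rho\downarrow0$.

For the tightness in Theorem~\ref{thm:mimo} let $H$ consist of the
first $k$ rows of the identity matrix, and let $Z$ be white Gaussian
of variance $s\downarrow0$. The loss tends to $\frac k2\log\frac nk$.
We choose $k=r$ if $r\le n/e$. Otherwise we choose
$k=\lceil n/e\rceil\le r$ and use \eqref{eq:round} with $u=1$.

\subsection{The Correlation Inequality}

To prove Lemma~\ref{lem:cov}, fix $y$ and define the finite measures
\begin{align}
  \mu(\dd v) &\eqdef e^{(\ip{y}{v}-\|v\|^2/2)/b}\,P_V(\dd v),\\
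  \nu(\dd w) &\eqdef e^{(\ip{y}{w}-\|w\|^2/2)/b}\,P_W(\dd w).
\end{align}
Because $V$ and $W$ are independent, expanding $\|y-v-w\|^2$ shows
that their conditional law given $Y=y$ is
\begin{equation}
  c\,e^{-\ip{v}{w}/b}\,\mu(\dd v)\,\nu(\dd w)
\end{equation}
for a constant $c>0$. Take two independent draws $(v,w)$ and $(v',w')$
from this law, and put
\begin{equation}
  p \eqdef \ip{v+v'}{w+w'},\qquad q \eqdef \ip{v-v'}{w-w'}.
\end{equation}
The mean of $q$ is twice the trace in \eqref{eq:cov}, and
$\ip{v}{w}+\ip{v'}{w'}=(p+q)/2$. With
$M\eqdef\mu\otimes\nu\otimes\mu\otimes\nu$ we thus have
\begin{equation}
  2\tr\Cov(V,W\,|\,Y=y) = c^2\int q\,e^{-\frac{p+q}{2b}}\,\dd M.
\end{equation}
Exchanging $w$ and $w'$ preserves $M$ and $p$, and it changes the sign
of $q$. Averaging the integral over this exchange gives
\begin{multline}
  2\tr\Cov(V,W\,|\,Y=y)\\
  = -c^2\int q\sinh\left(\frac{q}{2b}\right)e^{-\frac{p}{2b}}\,\dd M
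  \le 0,
\end{multline}
which proves Lemma~\ref{lem:cov}.

We will use the lemma in the following form. In its setting, let $R$
be the density of $Y$, let $\psi\eqdef-\log R$, and define
\begin{equation}
  \label{eq:JK}
  J \eqdef \E\|\nabla\psi(Y)\|^2,\qquad
  K \eqdef \E\ip{W}{\nabla\psi(Y)}.
\end{equation}
We claim that for every $t\in\Reals$
\begin{equation}
  \label{eq:key}
  (b+2t)K - t^2J \le \E\|W\|^2.
\end{equation}
Indeed, put $U=V+W$. Differentiating the Gaussian mixture $R$ gives
the well-known formula
\begin{equation}
  \label{eq:score}
  b\,\nabla\psi(y) = y-\E[U\,|\,Y=y].
\end{equation}
Consequently,
\begin{align}
  bK &= \E\big\langle W,\,U-\E[U|Y]\big\rangle
  \label{eq:k1}\\
  &= \E\tr\Cov(W,W|Y)+\E\tr\Cov(W,V|Y)\\
  &\le \E\big\|W-\E[W|Y]\big\|^2
  \label{eq:k2}\\
  &\le \E\big\|W-t\,\nabla\psi(Y)\big\|^2
  \label{eq:k3}\\
  &= \E\|W\|^2-2tK+t^2J.
\end{align}
Here \eqref{eq:k1} follows from \eqref{eq:score} and $\E\ip{W}{G}=0$;
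\eqref{eq:k2} follows from Lemma~\ref{lem:cov}; and \eqref{eq:k3}
holds because the conditional mean minimizes the mean squared error.
This proves \eqref{eq:key}.

\subsection{The Duality Bound Along a Path}
\label{sec:path}

We now prove \eqref{eq:master} for bounded $X$ and $V$. For
$0\le\tau\le\theta$ we choose
\begin{align}
  t(\tau) &\eqdef (\sigma^2+Q)\,\tau e^{\tau},\\
  b(\tau) &\eqdef (\sigma^2+Q)\,(1-\tau)e^{\tau}.
\end{align}
These functions satisfy
\begin{equation}
  \label{eq:ode}
  t' = b+2t,\qquad b' = -t,
\end{equation}
and by \eqref{eq:theta} the function $b$ decreases from $\sigma^2+Q$
to $\sigma^2$. Put $\lambda\eqdef t(\theta)$ and consider the inputs
\begin{equation}
  X_\tau \eqdef \sqrt{t(\tau)/\lambda}\,X+\sqrt{b(\tau)-\sigma^2}\,G,
\end{equation}
which lead from $X_0=G_Q$ to $X_\theta=X$. The output $X_\tau+Z$ has
the same law as
\begin{equation}
  \label{eq:Ytau}
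  Y_\tau \eqdef V+W_\tau+\sqrt{b(\tau)}\,G,
  \quad W_\tau\eqdef\sqrt{t(\tau)/\lambda}\,X.
\end{equation}
Let $R_\tau$ be its density, and let
\begin{equation}
  F(\tau) \eqdef I_Z(X_\tau) = h(Y_\tau)-h(Z).
\end{equation}
Since $V+W_\tau$ is uniformly bounded and
$\sigma^2\le b\le\sigma^2+Q$, there are positive constants, not
depending on $\tau$, such that
\begin{equation}
  c_1e^{-c_2\|y\|^2} \le R_\tau(y) \le c_3e^{-c_4\|y\|^2}.
\end{equation}
The density of $Z$ obeys bounds of the same kind. All entropies are
therefore finite, and by dominated convergence $F$ is continuous on
$[0,\theta]$.

Fix $\tau\in(0,\theta)$ and put $\psi=-\log R_\tau$. For
$\eta\in[0,\theta]$ we apply the duality bound \eqref{eq:duality} to
the input $X_\eta$ with the output law $R_\tau$. This gives
\begin{equation}
  \label{eq:Phi}
  F(\eta) \le \Phi(\eta) \eqdef \E\,\psi(Y_\eta)-h(Z),
\end{equation}
with equality at $\eta=\tau$. Hence
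\begin{equation}
  \label{eq:dini}
  \limsup_{\eta\downarrow\tau}\frac{F(\eta)-F(\tau)}{\eta-\tau}
  \le \Phi'(\tau).
\end{equation}

By \eqref{eq:score} the gradient of $\psi$ grows at most linearly, so
$\Phi$ may be differentiated under the expectation. Let $J$ and $K$ be
as in \eqref{eq:JK} with $W=W_\tau$ and $Y=Y_\tau$, and let $t$, $b$,
and their derivatives be evaluated at $\tau$. Formula \eqref{eq:score}
says that $\E[\sqrt b\,G\,|\,Y_\tau]=b\,\nabla\psi(Y_\tau)$. Therefore
\begin{align}
  \Phi'(\tau)
  &= \E\Big\langle\nabla\psi(Y_\tau),\,
  \frac{t'}{2t}\,W_\tau+\frac{b'}{2b}\sqrt b\,G\Big\rangle\\
  &= \frac{t'}{2t}\,K+\frac{b'}{2}\,J\\
  &= \frac{1}{2t}\Big((b+2t)K-t^2J\Big)
  \label{eq:p1}\\
  &\le \frac{\E\|W_\tau\|^2}{2t}
  = \frac{\E\|X\|^2}{2\lambda},
  \label{eq:p2}
\end{align}
where \eqref{eq:p1} follows from \eqref{eq:ode} and \eqref{eq:p2} from
\eqref{eq:key}. The path was chosen precisely so that the left-hand
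side of \eqref{eq:key} appears in \eqref{eq:p1}. The two unknown
quantities $J$ and $K$ then drop out together.

By \eqref{eq:dini} and \eqref{eq:p2}, the upper right derivative of
the continuous function $F$ is at most $\E\|X\|^2/(2\lambda)$ at every
point of $(0,\theta)$. It follows that
\begin{equation}
  F(\theta)-F(0) \le \frac{\theta\,\E\|X\|^2}{2\lambda}
  = \frac{e^{-\theta}\,\E\|X\|^2}{2(\sigma^2+Q)},
\end{equation}
which is \eqref{eq:master}.

\subsection{Arbitrary Inputs and Arbitrary Noise}

We use the fact that mutual information is lower semicontinuous under
weak convergence of the joint law \cite{Posner75}.

Let $V$ be arbitrary, and assume without loss of generality that
$\E\|X\|^2<\infty$. For large $k$ let $X^{(k)}$ equal $X$ if
$\|X\|\le k$ and zero otherwise. Let $B_k$ be the indicator of the
event $\|V\|\le k$, and let $\pi_k$ be the probability of this event.
Let $Z^{(k)}$ be a noise whose law is that of $Z$ given $B_k=1$. It
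has the form \eqref{eq:floor} with bounded interference, so
\eqref{eq:master} holds for $X^{(k)}$ and $Z^{(k)}$. Moreover,
\begin{align}
  \pi_k\,I_{Z^{(k)}}(G_Q) &\le I(G_Q;G_Q+Z\,|\,B_k)\\
  &\le I_Z(G_Q)+H(B_k).
\end{align}
As $k\to\infty$ we have $\pi_k\to1$ and $H(B_k)\to0$, and the pair
$(X^{(k)},X^{(k)}+Z^{(k)})$ converges in law to $(X,X+Z)$. Since
$\E\|X^{(k)}\|^2\le\E\|X\|^2$, lower semicontinuity yields
\eqref{eq:master} for $X$ and $Z$. This proves
Theorem~\ref{thm:floor}.

Next let $Z$ be an arbitrary noise, and apply \eqref{eq:master} to
$Z+\sigma G'$. By the data processing inequality,
$I_{Z+\sigma G'}(G_Q)\le I_Z(G_Q)$. As $\sigma\downarrow0$ we have
$\theta\to1$, and lower semicontinuity gives
\begin{equation}
  \label{eq:linear}
  I_Z(X) \le I_Z(G_Q)+\frac{\E\|X\|^2}{2eQ}.
\end{equation}
This is \eqref{eq:upper} for $P\le eQ$.

For $P>eQ$ put $Q'=P/e>Q$. Let $\tilde G=\sqrt{Q'-Q}\,G'$ and
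$Y=\tilde G+G_Q+Z$. By the chain rule and data processing,
\begin{align}
  I_Z(G_{Q'}) &= I(\tilde G;Y)+I(G_Q;Y\,|\,\tilde G)\\
  &\le \frac n2\log\frac{Q'}{Q}+I_Z(G_Q).
\end{align}
Combining this with \eqref{eq:linear} for the power $Q'$ gives
\begin{equation}
  \Cc_Z(P) \le I_Z(G_Q)+\frac n2\log\frac{P}{eQ}+\frac n2,
\end{equation}
which is \eqref{eq:upper} in the remaining case. This proves
Theorem~\ref{thm:upper}.

\subsection{Several Antennas and Several Users}

To prove \eqref{eq:mimobound}, condition on the value of $H$ and let
$d\le r$ be its rank. The case $d=0$ is trivial. Otherwise write
$H=AB$, where $B$ has $d$ orthonormal rows and $A$ has full column
rank. An invertible linear map transforms the output into a pair
$(BX+Z_1,Z_2)$, where $(Z_1,Z_2)$ is independent of $X$. Hence
\begin{equation}
  I(X;HX+Z) = I(BX;BX+Z_1\,|\,Z_2),
\end{equation}
and the same identity holds for $G_P$ in place of $X$.

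Now $\E\|BX\|^2\le nP$, and $BG_P$ is white Gaussian of power $P$ in
$\Reals^d$. We apply Theorem~\ref{thm:upper} in dimension $d$ to each
conditional law of $Z_1$ given $Z_2$. The two mutual informations then
differ by at most $d\,g(n/d)$. Since $g$ is concave with $g(0)=0$,
this is at most $r\,g(n/r)$, which is the last term of
\eqref{eq:mimobound}. Averaging over $Z_2$ and $H$ completes the
proof of Theorem~\ref{thm:mimo}.

For Theorem~\ref{thm:mac} we absorb $\sqrt{P_j}$ into $H_j$, so that
all powers equal one. Consider a sequence of codes of length $m$ whose
error probability vanishes, and a nonempty set $\mathcal{A}$ of users.
Reveal the codewords of the other users to the receiver. By Fano's
inequality, $m\sum_{j\in\mathcal{A}}R_j$ is at most $o(m)$ plus the
mutual information across $m$ uses of the channel from
$X_{\mathcal{A}}$ to $\sum_{j\in\mathcal{A}}H_jX_j+Z$. These $m$ uses
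form one channel of the type \eqref{eq:mimo} with
$m\sum_{j\in\mathcal{A}}n_j$ input dimensions, on which the white
Gaussian input achieves $mf(\mathcal{A})$. Theorem~\ref{thm:mimo},
with $r$ equal to the input dimension, therefore gives
\begin{equation}
  \label{eq:macbound}
  \sum_{j\in\mathcal{A}}\Big(R_j-\frac{n_j}{2e}\Big)\le f(\mathcal{A}).
\end{equation}
Finally, let $\mathcal{A}'$ consist of the users in $\mathcal{A}$ with
$R_j>\frac{n_j}{2e}$. The Gaussian inputs are independent, so
$f(\mathcal{A}')\le f(\mathcal{A})$. Applying \eqref{eq:macbound} to
$\mathcal{A}'$ shows that the reduced rates satisfy the constraint for
$\mathcal{A}$. This proves Theorem~\ref{thm:mac}.

\end{document}
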